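\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dv}{div}

\title{A MORSE INDEX GAP FOR FREE BOUNDARY MINIMAL HYPERSURFACES IN HALF-SPACES AND WEDGES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a gap above index one, growing linearly with the dimension, for
complete embedded free boundary minimal hypersurfaces of finite total
curvature in $\R^{n+1}$. Unless it is a piece of a hyperplane or of a
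catenoid, such a hypersurface has index at least $n$ in a quarter-space,
at least $n-1$ in a wedge of angle $\pi/k$, and at least $n+1$ in a
half-space if its boundary is noncompact. For hypersurfaces without
boundary that have a mirror orthogonal to their ends, the bound is $n+2$.
\end{abstract}

\section{Introduction}

Let $n\ge3$. All hypersurfaces in this paper are complete, connected,
two-sided, embedded and minimal, and have finite total curvature,
$\int|A|^n<\infty$. Let $\Sigma^n$ be such a hypersurface in a half-space or
a wedge of $\R^{n+1}$, meeting the walls orthogonally along its boundary.
Its Morse index $I_N(\Sigma)$ is the index of
\[
\Q(f,f)=\int_\Sigma\bigl(|\nabla f|^2-|A|^2f^2\bigr)
\]
on compactly supported functions, with no condition on $\partial\Sigma$.

In a half-space of $\R^3$, Ambrozio--Buzano--Carlotto--Sharp \cite{ABCS}
showed that index one characterizes the half-catenoid. Chen \cite{Chen}
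went one step further and excluded index two. Without boundary, index two
is excluded by Chodosh--Maximo \cite{CM}.

In higher dimensions the classification stops at index one.
Chodosh--Gianocca \cite{CG} characterized the catenoid, and J.~Li
\cite{JLi} used their method to characterize half-catenoids and
quarter-catenoids. Lu \cite{Lu} treated capillary hypersurfaces. The
harmonic one-form method also bounds the index from below in terms of the
topology \cite{CLi,JLi2}. As far as we know, no value above one has been
excluded in any of these settings when $n\ge3$.

We show that a whole range of values is excluded, and that the range grows
with $n$.

\begin{theorem}\label{thm:half}
Let $\Sigma^n$ have free boundary in a half-space, and suppose that it is
neither a half-hyperplane nor a half-catenoid.
\begin{enumerate}
\item If $\partial\Sigma$ is noncompact, then $I_N(\Sigma)\ge n+1$.
\item If $\partial\Sigma$ is compact and symmetric under a reflection of
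the boundary hyperplane, then $I_N(\Sigma)\ge n+2$.
\end{enumerate}
\end{theorem}

For an integer $k\ge2$, let $W_k$ be a wedge of angle $\pi/k$, so that $W_2$
is a quarter-space. By a free boundary minimal hypersurface in $W_k$ we mean
one whose successive reflections in the two faces form a smooth
hypersurface without boundary of the above type. In wedges no further
assumption is needed.

\begin{theorem}\label{thm:wedge}
Let $\Lambda^n$ be a free boundary minimal hypersurface in $W_k$ which is not
a piece of a hyperplane or of a catenoid. Then $I_N(\Lambda)\ge n$ if $k=2$,
and $I_N(\Lambda)\ge n-1$ if $k\ge3$.
\end{theorem}

The catenoid has index one \cite{TZ}, so its pieces have index at most one.
Thus the indices $2,\dots,n-1$ never occur in a quarter-space. The theorem
also extends the index-one classification in \cite{JLi} from $W_2$ to every
$W_k$. Call a hyperplane a \emph{mirror} of $M$ if the reflection in it
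preserves $M$.

\begin{theorem}\label{thm:closed}
Let $M^n\subset\R^{n+1}$ have no boundary and have a mirror orthogonal to its
ends. Then $M$ is a hyperplane, or a catenoid, or $\Ind(M)\ge n+2$.
\end{theorem}

\begin{remark}
For $n\le5$, finite index implies finite total curvature (see
\cite[Section 1]{CG} and the references there). In these dimensions
Theorems~\ref{thm:half} and~\ref{thm:closed} therefore need no curvature
hypothesis, except to make sense of the direction of the ends.
\end{remark}

\begin{remark}\label{rem:open}
These results fall short of a gap theorem for all hypersurfaces. We do not
exclude index two in a half-space when $\partial\Sigma$ is compact and has no
reflection symmetry, nor for a hypersurface without boundary that has no
mirror orthogonal to its ends. We do not know whether our bounds are attained.
\end{remark}

Here is an outline of the argument, which uses no harmonic one-forms and
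does not depend on the index-one theorems above. A decaying Jacobi field
that vanishes on a wall becomes a negative direction when the boundary is
set free. This principle is due to Tran \cite{Tran} and Chen \cite{Chen}, and
J.~Li \cite{JLi} applies it to the translation orthogonal to a wall. The use
of rotation fields to bound the index of surfaces goes back to Choe
\cite{Choe}.

We apply the principle to the $n-1$ rotations that tilt the wall and keep the
ends in place. Some of these rotations may preserve the hypersurface, and
then their Jacobi fields vanish. But each such rotation moves the first
Dirichlet eigenfunction to a new negative direction, so the total count does
not drop unless the hypersurface is a catenoid.

In $W_k$ with $k\ge3$, a Killing field normal to one face is not tangent to
the other, and the principle no longer applies. We show instead that, on a
$2(n-1)$-dimensional space of Jacobi fields, the index form changes sign
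under a quarter turn about the edge.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and proves two elementary lemmas.
Section~\ref{sec:odd} studies Jacobi fields that are odd across a mirror.
Section~\ref{sec:count} contains the main estimate, and
Section~\ref{sec:half} deduces the results for half-spaces, quarter-spaces
and hypersurfaces without boundary. Section~\ref{sec:wedge} treats the
remaining wedges.

\paragraph{Use of AI.}
This paper was written by an AI language model.

\section{Conventions and preliminaries}\label{sec:prelim}

From now on $M$ is a nonflat hypersurface without boundary, as in the
introduction. We write $D_X\nu=-AX$, $L=\Delta+|A|^2$, and
$x_a=\ip xa$, $\nu_a=\ip\nu a$ for a vector $a$. We abbreviate $\nu_{e_j}$ to
$\nu_j$.

By work of Anderson and Schoen \cite{Anderson,Schoen}, in the form stated in
\cite[Section 3.1 and Theorem A.4]{CG}, $M$ consists of a compact part and
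finitely many ends. Each end is the graph of a function $u$ over the exterior
of a bounded set in one fixed hyperplane $\Pi$, and
\begin{equation}\label{eq:ends}
Du=O(r^{1-n}),\qquad |A|=O(r^{-n}),\qquad r=|x|.
\end{equation}
We call $\Pi$ horizontal. Every symmetry of $M$ preserves the direction
$\Pi^\perp$. Hence a mirror is either horizontal or vertical, where vertical
means that its normal lies in $\Pi$.

The measure $|A|^n\,d\mu$ has a barycenter by \eqref{eq:ends}, and we take
it as the origin. All symmetries of $M$ are then linear. In particular, a
Killing field tangent to $M$ vanishes at the origin.

\begin{lemma}\label{lem:mirror}
Let $P=\{x_1=0\}$ be a mirror of $M$ and $\rho$ its reflection. Then $M$ meets
$P$ orthogonally, $\nu\circ\rho=\rho\nu$, and $M^+=M\cap\{x_1>0\}$ is connected.
\end{lemma}
\begin{proof}
Since $M$ is connected and $\rho$-invariant, it meets $P$. At a point of
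$M\cap P$ the tangent plane is $\rho$-invariant, so it equals $P$ or is
orthogonal to $P$. In the first case $M$ is locally a $\rho$-invariant graph
over $P$. That graph is zero, and $M$ is flat by analyticity. So $M$ is
orthogonal to $P$.

The unit normal fields $\nu$ and $\rho(\nu\circ\rho)$ agree on $M\cap P$, hence
everywhere. Finally, $M\cap\{x_1\ge0\}$ is the image of $M$ under folding
along $P$. It is thus a connected manifold with boundary, and $M^+$ is its
interior.
\end{proof}

Let $\B$ be the completion of $C_c^\infty(M)$ in the norm
$\|\nabla f\|_{L^2}$. The Michael--Simon inequality \cite{MS} gives
$\B\subset L^{2n/(n-2)}(M)$. Since $|A|\in L^n$, the map $f\mapsto|A|f$ from
$\B$ to $L^2$ is compact. Consequently
\[
\Q(f,g)=\ip{(\mathrm{Id}-K)f}{g}_{\B},
\]
where $K$ is compact, self-adjoint and commutes with the symmetries of $M$.
Elements of $\ker\Q$ solve $Lf=0$, so they are real analytic.

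A cutoff argument shows that $\B$ contains every locally Lipschitz function
with $f=O(r^{2-n})$ and $\nabla f=O(r^{1-n})$. Call a Killing field $X$
\emph{horizontal} if it takes values in $\Pi$. For such a field,
\eqref{eq:ends} gives these decay rates for the Jacobi field $\ip X\nu$.
Therefore
\begin{equation}\label{eq:kernel}
\ip X\nu\in\ker\Q\subset\B\qquad\text{for every horizontal Killing field }X.
\end{equation}

For a group $\Gamma$ of symmetries of $M$, let $\B_\Gamma$ be the space of
$\Gamma$-invariant functions in $\B$, and let $\Ind_\Gamma(M)$ be the index of
$\Q$ on $\B_\Gamma$. Suppose that $M$ is obtained from a free boundary
hypersurface $\Sigma$ by reflection in the walls, and that $\Gamma$ is
generated by those reflections. Restriction and even extension then give
\begin{equation}\label{eq:double}
I_N(\Sigma)=\Ind_\Gamma(M).
\end{equation}

\begin{lemma}\label{lem:count}
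Let $\mathcal W\subset\B_\Gamma$ be a finite-dimensional subspace such that
$\Q\le0$ on $\mathcal W$ and $\mathcal W\cap\ker\Q=\{0\}$. Then
$\Ind_\Gamma(M)\ge\dim\mathcal W$.
\end{lemma}
\begin{proof}
Split $\B_\Gamma=Y_-\oplus Y_0\oplus Y_+$ according to the sign of
$\mathrm{Id}-K$. Then $Y_0\subset\ker\Q$. If $w\in\mathcal W$ has no
component in $Y_-$, then $\Q(w,w)\le0$ forces $w\in Y_0$, so $w=0$. Hence
$\mathcal W$ projects injectively to $Y_-$.
\end{proof}

\section{Odd Jacobi fields}\label{sec:odd}

Assume that $M$ has a vertical mirror $\{x_1=0\}$ with reflection $\rho_1$.
In this section and the next, ``odd'' without qualification refers to
$\rho_1$. For $b\in\Pi\cap e_1^\perp$, put
\[
X_b=x_1b-x_be_1,\qquad R_b=\ip{X_b}\nu=x_1\nu_b-x_b\nu_1 .
\]
By Lemma~\ref{lem:mirror} and \eqref{eq:kernel}, $\nu_1$ and the $R_b$ are
odd elements of $\ker\Q$. Define
\[
U=\R e_1\oplus\{b\in\Pi\cap e_1^\perp:R_b\equiv0\},\qquad
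U'=\Pi\cap U^\perp .
\]
We let the orthogonal group $O(U)$ act trivially on $U^\perp$.

\begin{lemma}\label{lem:U}
\begin{enumerate}
\item $M$ is invariant under $O(U)$. If $U=\Pi$, then $M$ is a catenoid.
\item The map $(c,b)\mapsto c\nu_1+R_b$ is injective on $\R\times U'$.
\item Every symmetry of $M$ that fixes $e_1$ preserves $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fields $X_b$ with $b\in U\cap e_1^\perp$ are tangent to $M$, and together
with their brackets they span $\mathfrak{so}(U)$. Adding $\rho_1$ gives
$O(U)$. If $U=\Pi$, then $M$ is a nonflat minimal hypersurface of rotation,
that is, a catenoid.

If $c\nu_1+R_b\equiv0$, then $ce_1+X_b$ is tangent to $M$. It must vanish at
the origin, so $c=0$. Then $b\in U\cap U'=\{0\}$.

A symmetry $g$ that fixes $e_1$ carries $X_b$ to $X_{gb}$, which proves (3).
\end{proof}

\begin{lemma}\label{lem:ground}
If $M$ is not a catenoid, there is a smooth odd function $\psi\in\B$ with
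$\Q(\psi,\psi)<0$ which is invariant under every symmetry of $M$ that fixes
$e_1$.
\end{lemma}
\begin{proof}
Let $\mu$ be the largest eigenvalue of $K$ on odd functions. Equivalently,
$\mu$ is the maximum of $\int|A|^2f^2/\int|\nabla f|^2$ over odd
$f\in\B\setminus\{0\}$. Since $\nu_1\not\equiv0$ lies in $\ker\Q$, we have
$\mu\ge1$.

If $f$ is a maximizer, so is $\operatorname{sgn}(x_1)|f|$. This function is
nonnegative and superharmonic on the connected set $M^+$, hence positive
there. So no maximizer vanishes anywhere on $M^+$, and $\mu$ is a simple
eigenvalue. Let $\psi$ be an eigenfunction that is positive on $M^+$. By
simplicity and positivity it has the stated invariance.

By Lemma~\ref{lem:U}, $U'\ne\{0\}$, and $\ker\Q$ contains two independent odd
functions. So the eigenvalue $1$ is not simple. Thus $\mu>1$, which means
$\Q(\psi,\psi)<0$.
\end{proof}

\section{The index estimate}\label{sec:count}

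\begin{proposition}\label{prop:main}
Suppose that $M$ is not a catenoid and has $m\ge1$ vertical mirrors with
orthonormal normals $e_1,\dots,e_m$ and reflections $\rho_1,\dots,\rho_m$. Let
$\Gamma$ be generated by these reflections and, optionally, by the reflection
in a horizontal mirror. Let $\Gamma'$ be generated by the same reflections
except $\rho_1$. Then
\[
\Ind_\Gamma(M)\ge n+2-m,\qquad \Ind_{\Gamma'}(M)\ge n+3-m .
\]
\end{proposition}
\begin{proof}
For $2\le i\le m$ the reflection $\rho_i$ preserves $U$, by
Lemma~\ref{lem:U}(3). Hence $e_i\in U$ or $e_i\in U'$. Complete
$e_1,\dots,e_m$ to an orthonormal basis $e_1,\dots,e_n$ of $\Pi$ in which
every vector lies in $U$ or in $U'$. Set
\[
J=\{j>m:e_j\in U\},\qquad J'=\{j>m:e_j\in U'\},\qquad |J|+|J'|=n-m .
\]
For $j\in J$, let $\rho_j$ be the reflection with normal $e_j$, and let $g_j$
exchange the coordinates $x_1$ and $x_j$. Both maps lie in $O(U)$, so they
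preserve $M$. With $s=\operatorname{sgn}(x_1)$, consider the $n+2-m$ functions
\begin{equation}\label{eq:tests}
s\psi,\qquad s\nu_1,\qquad sR_{e_j}\ \ (j\in J'),\qquad
\psi_j=\psi\circ g_j\ \ (j\in J).
\end{equation}

\emph{Invariance.} A smooth odd function vanishes on the mirror. So
multiplication by $s$ takes smooth odd functions in $\B$ to even functions in
$\B$, and it preserves $\Q$. By Lemmas~\ref{lem:mirror} and~\ref{lem:ground},
the functions $\psi$, $\nu_1$ and $R_{e_j}$ $(j\in J')$ are invariant under
$\Gamma'$ and under every $\rho_l$ with $l\in J$.

We have $g_j\rho_1=\rho_jg_j$ and $g_j\rho_j=\rho_1g_j$, and $g_j$ commutes
with the other reflections. Hence $\psi_j$ is $\Gamma$-invariant, odd under
$\rho_j$, and even under $\rho_l$ for $l\in J\setminus\{j\}$. In particular,
all the functions in \eqref{eq:tests} lie in $\B_\Gamma$.

\emph{The index form.} The parities just found show that each $\psi_j$ is
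$\Q$-orthogonal to all the other functions in \eqref{eq:tests}. A general
combination has the form
\[
w=s(c\psi+v)+\sum_{j\in J}c_j\psi_j,\qquad
v\in\Span\{\nu_1,\ R_{e_j}:j\in J'\}\subset\ker\Q,
\]
and therefore
\begin{equation}\label{eq:Qw}
\Q(w,w)=\Bigl(c^2+\sum_{j\in J}c_j^2\Bigr)\Q(\psi,\psi)\le0 .
\end{equation}

Suppose that $w\in\ker\Q$. Then \eqref{eq:Qw} gives $c=c_j=0$, so $w=sv$. The
analytic functions $w$ and $v$ agree on $M^+$, hence on $M$. One is even and
the other is odd, so $v=0$. By Lemma~\ref{lem:U}(2), all the coefficients of
$w$ vanish.

Thus the functions \eqref{eq:tests} are linearly independent, and their span
satisfies the hypotheses of Lemma~\ref{lem:count}. This proves the first
inequality. For the second, note that $\psi$ is $\Gamma'$-invariant, has
$\Q(\psi,\psi)<0$, and is $\Q$-orthogonal to $\B_\Gamma$ because it is odd.
\end{proof}

\section{Half-spaces and quarter-spaces}\label{sec:half}

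\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Apply the second inequality of Proposition~\ref{prop:main} with $m=1$ and
$\Gamma'$ trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $P$ be the boundary hyperplane and $M$ the double of $\Sigma$. Then $M$ is
neither flat nor a catenoid.

If $P$ is horizontal, then $\nu$ is horizontal along $M\cap P$, whereas $\nu$
is nearly vertical outside a compact set. In this case $\partial\Sigma$ is
compact. If $P$ is vertical, it cuts every end, and $\partial\Sigma$ is
noncompact. So in (1) the mirror $P$ is vertical. The claim follows from
\eqref{eq:double} and the first inequality of Proposition~\ref{prop:main}
with $m=1$.

In (2) the mirror $P$ is horizontal. Extend the given symmetry of
$\partial\Sigma$ to a reflection $\rho_1$ of $\R^{n+1}$ in a vertical
hyperplane. Both $M$ and $\rho_1M$ meet $P$ orthogonally along
$\partial\Sigma$. Near a point of $\partial\Sigma$ they are therefore graphs
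of analytic solutions of the minimal surface equation with the same Cauchy
data. These solutions coincide, and $M=\rho_1M$ by analyticity and
completeness. Now use the second inequality of Proposition~\ref{prop:main},
with $m=1$ and with $\Gamma'$ generated by the reflection in $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wedge} for $k=2$]
The two faces are orthogonal mirrors of the reflected hypersurface $M$, so at
most one of them is horizontal. If both are vertical,
Proposition~\ref{prop:main} with $m=2$ gives $I_N(\Lambda)\ge n$. If one is
horizontal, the proposition with $m=1$ gives $I_N(\Lambda)\ge n+1$.
\end{proof}

\begin{remark}
For a horizontal mirror, the odd Jacobi fields coming from the vertical
translation and from the tilting rotations do not decay, and they are not in
$\B$. This is why the cases in Remark~\ref{rem:open} are out of reach of the
argument.
\end{remark}

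\section{Free boundary minimal hypersurfaces in a wedge}\label{sec:wedge}

Let $k\ge3$. Let $\Gamma$ be the dihedral group generated by the reflections
in the faces of $W_k$, and let $M=\Gamma\Lambda$, which we assume is neither
flat nor a catenoid. Let $E$ be the two-plane orthogonal to the edge. The
action of $\Gamma$ on $E$ is absolutely irreducible, so the invariant line
$\Pi^\perp$ is orthogonal to $E$. Thus $E\subset\Pi$.

Let $\mathcal A$ be the space of affine functions on $\Pi\cap E^\perp$,
regarded as functions on $\R^{n+1}$ by orthogonal projection. Its dimension is
$n-1$. For $a\in E$ and $\ell\in\mathcal A$, the field $\ell a-x_aD\ell$ is a
horizontal Killing field, with normal component
\[
v(a,\ell)=\ell\nu_a-x_a\ip{\nu}{D\ell}.
\]
By \eqref{eq:kernel} and Lemma~\ref{lem:mirror}, this defines a
$\Gamma$-equivariant linear map
\[
v:E\otimes\mathcal A\to\ker\Q .
\]
Let $\mathcal J$ act on $E\otimes\mathcal A$ by a quarter turn of $E$. Write
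$\Q_\Lambda$ for the index form integrated over $\Lambda$ only.

\begin{lemma}\label{lem:turn}
For every $\xi\in E\otimes\mathcal A$,
\[
\Q_\Lambda\bigl(v(\xi),v(\xi)\bigr)+
\Q_\Lambda\bigl(v(\mathcal J\xi),v(\mathcal J\xi)\bigr)=0 .
\]
\end{lemma}
\begin{proof}
Put $f=v(\xi)$ and $f^*=v(\mathcal J\xi)$. These are Jacobi fields with the
decay described before \eqref{eq:kernel}. By Green's formula, the sum in
question equals the integral of $f\partial_\eta f+f^*\partial_\eta f^*$ over
the two faces of $\Lambda$, where $\eta$ is the outward normal of $W_k$. We
show that each face contributes zero.

Fix a face, let $P$ be its hyperplane, and put $B=M\cap P$. Let $\tau\in E$ be
the unit vector along the face pointing away from the edge. The corresponding
face of $\Lambda$ is $B\cap\{x_\tau\ge0\}$. Write
\[
f=v(\tau,\ell_1)+v(\eta,\ell_2),\qquad
f^*=\pm\bigl(v(\eta,\ell_1)-v(\tau,\ell_2)\bigr).
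\]
Along $B$ we have $A\eta=\kappa\eta$ for a function $\kappa$, and the trace of
$A$ over $TB$ is $-\kappa$. The function $v(\eta,\ell)$ is odd across $P$, and
$v(\tau,\ell)$ is even. So on $B$
\[
v(\eta,\ell)=0,\qquad\partial_\eta v(\tau,\ell)=0,\qquad
\partial_\eta v(\eta,\ell)=-\kappa\ell-\ip\nu{D\ell}.
\]
Substituting, we obtain
\begin{equation}\label{eq:face}
\begin{aligned}
f\partial_\eta f+f^*\partial_\eta f^*
&=v(\tau,\ell_1)\,\partial_\eta v(\eta,\ell_2)
-v(\tau,\ell_2)\,\partial_\eta v(\eta,\ell_1)\\
&=-(\nu_\tau+\kappa x_\tau)\ip X\nu ,
\end{aligned}
\end{equation}
where $X=\ell_1D\ell_2-\ell_2D\ell_1$.

The field $X$ is a horizontal Killing field orthogonal to $E$. Its projection
$X^\top=X-\ip X\nu\nu$ is tangent to $B$ and satisfies
\[
\dv_BX^\top=-\kappa\ip X\nu,\qquad
\ip{\tau}{X^\top}=-\nu_\tau\ip X\nu .
\]
Hence \eqref{eq:face} equals $\dv_B(x_\tau X^\top)$. The field $x_\tau X^\top$
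vanishes on the edge, so only a term at infinity can remain.

Let $\chi_R$ be a cutoff that depends only on the horizontal coordinates,
equals one for horizontal radius at most $R$, vanishes beyond $2R$, and has
$|D\chi_R|\le C/R$. Then
\[
\int_{B\cap\{x_\tau\ge0\}}\chi_R\dv_B(x_\tau X^\top)
=-\int_B(x_\tau)_+\ip{D\chi_R}X
+\int_B(x_\tau)_+\ip{D\chi_R}\nu\ip X\nu .
\]
For large $R$, the support of $D\chi_R$ meets $B$ in finitely many graphs over
an annulus in the $(n-1)$-plane $\Pi\cap P$.

By \eqref{eq:ends}, $\ip{D\chi_R}\nu=O(R^{-n})$ and $\ip X\nu=O(R^{2-n})$
there. So the last integral is $O(R^{2-n})$. In the first integral on the
right, the area element is $1+O(R^{2-2n})$, and replacing it by $1$ changes
the integral by $O(R^{2-n})$. The resulting flat integral is zero, because
$(x_\tau)_+X$ is divergence free on $\Pi\cap P$. Letting $R\to\infty$
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wedge} for $k\ge3$]
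Suppose first that $v$ is injective. By Lemma~\ref{lem:turn}, the quadratic
form $\xi\mapsto\Q_\Lambda(v(\xi),v(\xi))$ on the $2(n-1)$-dimensional space
$E\otimes\mathcal A$ is isomorphic to its negative. It is therefore
nonpositive on a subspace $S$ of dimension $n-1$.

For $\xi\in S$, let $w(\xi)\in\B_\Gamma$ be the $\Gamma$-invariant extension
of $v(\xi)|_\Lambda$. Then
\[
\Q(w(\xi),w(\xi))=2k\,\Q_\Lambda(v(\xi),v(\xi))\le0 .
\]
If $w(\xi)\in\ker\Q$, then $w(\xi)=v(\xi)$ on $M$ by analyticity. Since $v$ is
injective and equivariant, $\xi$ is then $\Gamma$-invariant, which forces
$\xi=0$. Lemma~\ref{lem:count} and \eqref{eq:double} give
$I_N(\Lambda)\ge n-1$.

Now suppose that $v$ is not injective. Its kernel is $\Gamma$-invariant, so it
contains $E\otimes\ell$ for some $\ell\ne0$. The fields $\ell a-x_aD\ell$ with
$a\in E$ are then tangent to $M$. They vanish at the origin, so $\ell$ is
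linear, and we may write $\ell=x_1$ with $e_1\in\Pi\cap E^\perp$. These fields
and one face reflection generate $O(E\oplus\R e_1)$. Hence $\{x_1=0\}$ is a
vertical mirror of $M$, and the space $U$ of Section~\ref{sec:odd} contains
$E$.

Carry out the proof of Proposition~\ref{prop:main} with $m=1$, choosing the
basis so that $E=\Span\{e_2,e_3\}$. Remove $\psi_2$ and $\psi_3$ from the
$n+1$ functions in \eqref{eq:tests}. The remaining $n-1$ functions are
invariant under $O(E)$. Indeed, $\psi$, $\nu_1$ and $R_{e_j}$ $(j\in J')$ are
invariant by Lemmas~\ref{lem:mirror} and~\ref{lem:ground}, and $g_j$ commutes
with $O(E)$ for $j>3$. Since $\Gamma\subset O(E)$, Lemma~\ref{lem:count} again
gives $I_N(\Lambda)\ge n-1$.
\end{proof}

\end{document}
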